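\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathsf R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Rot}{Rot}

\begin{document}
\title{On the Two-Period Conjecture for Trajectoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ball rolled along a periodic plane path is conjectured to regain its orientation after two
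periods, for a suitable radius and for almost every path. We prove this conjecture. There are no
exceptions at all among paths of class $C^{1,\alpha}$ with $\alpha>\frac12$. For every
$\alpha<\frac12$, in contrast, there are $C^{1,\alpha}$ paths that need arbitrarily many periods.
A piecewise smooth exception must have a cusp, or its arcs must split into two groups of equal
length. Finally, $n$ periods suffice for any rectifiable path whose ratio of displacement to length
is at least $\sin\frac{\pi}{2n}$, and this constant is optimal.
\end{abstract}

\section{Introduction}

A trajectoid is a solid body shaped to roll along a prescribed periodic path in the plane. Sobolev
et al.\ \cite{Nature} build such bodies by rolling a heavy ball along the path and shaving a light
shell around it. For this to work, the ball has to return to its initial orientation after some
number $n$ of periods. The only free parameter is its radius, whereas $SO(3)$ has dimension three.
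Accordingly, $n=1$ is seldom possible. With $n=2$, however, a radius was found numerically for
practically every path, and it was conjectured that the paths without a two-period trajectoid are
negligibly rare \cite{Nature,Notices}.

Eckmann, Sobolev and Tlusty \cite{Notices} showed that a sufficiently large $n$ essentially always
works. They also found paths with sharp corners for which $n$ has to be arbitrarily large. Eckmann
and Tlusty \cite{PRL} considered finite sequences of rotations with a common scaling of the angles,
as they occur for pulses acting on a spin. They explained the role of $n=2$ by a probabilistic
argument: the half turns form a surface in $SO(3)$, which a curve of rotations can cross. It
remains to decide for which paths this crossing actually takes place.

In this note we prove the following.
\begin{enumerate}
\item Every periodic path of class $C^{1,\alpha}$, $\alpha>\frac12$, closes after two periods for
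infinitely many radii. So does every piecewise $C^{1,\alpha}$ path without cusps, unless a signed
sum of the lengths of its arcs vanishes (Theorem \ref{thm:main}). Consequently, the exceptions are
nowhere dense among rectifiable, among $C^1$ and among piecewise $C^1$ paths. Among polygons they
have measure zero.
\item If one period of a rectifiable plane path has length $L$ and displacement $v$, then $n\geq2$
periods suffice as soon as $|v|\geq L\sin\frac{\pi}{2n}$. No smaller constant will do
(Theorem \ref{thm:displacement}).
\item For every $\alpha<\frac12$ and every $n$ there is a periodic plane path of class
$C^{1,\alpha}$ that does not close after $n$ or fewer periods for any radius
(Theorem \ref{thm:rough}).
\end{enumerate}
We deal with the closing condition only, not with the mechanics of a real body on a slope.

\medskip

We proceed in the following order. First we write the rolling as a transport equation in $SU(2)$
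and continue it to complex values of the inverse radius $c$. Then we attach to each arc an
amplitude that is holomorphic and bounded by $1$ in the upper half plane. Its modulus tends to $1$
along the imaginary axis. This forces the transport for large real $c$ to be close, in the mean, to
an almost periodic function, whose range can be read off from the corners of the path. After that
we discuss polygons, which provide the extremal examples, and general rectifiable paths. The last
section contains the construction below the exponent $\frac12$. An appendix collects what we need
about almost periodic and entire functions.

\section{Preliminaries}

A \emph{periodic path} is a Lipschitz curve $\gamma:\R\to\R^3$, parametrized by arc length, whose
velocity $u=\dot\gamma$ has a given period $L$. Its \emph{displacement} is $v=\gamma(L)-\gamma(0)$.
The path is \emph{plane} if $u$ is orthogonal to the vertical unit vector $e_3$.

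For $x\in\R^3$ we put $\sigma(x)=x_1\sigma_1+x_2\sigma_2+x_3\sigma_3$ with the Pauli matrices
$\sigma_j$, so that
\[
\sigma(x)\sigma(x')=x\cdot x'+\I\sigma(x\times x').
\]
An element $g\in SU(2)$ acts on $\R^3$ as the rotation given by $\sigma(gx)=g\sigma(x)g^{-1}$.
Matrix norms are operator norms, and the scalar product of $\C^2$ is linear in its second argument.
The \emph{transport} along $\gamma$ is the solution of
\begin{equation}\label{eq:transport}
\partial_t g_c(t,s)=-\tfrac{\I c}{2}\,\sigma(u(t))\,g_c(t,s),\qquad g_c(s,s)=1 .
\end{equation}
For real $c$ it describes a rotation with angular velocity $c\,u(t)$. We abbreviate
$g_c=g_c(L,0)$.

A ball of radius $1/c$ that rolls along a plane path without slipping or twisting has angular
velocity $c\,e_3\times u$. This differs from $cu$ by a fixed rotation about $e_3$. Hence the change
of orientation after one period is conjugate to $g_c$.

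\begin{definition}
The path \emph{closes after $n$ periods} at $c>0$ if $g_c^n=\pm1$. The least such $n$ is the
\emph{order} at $c$.
\end{definition}

Everything is encoded in the function
\[
f(c)=\tfrac12\tr g_c ,
\]
which does not depend on the point at which the period starts. If $f(c)=\cos\psi$, then the path
closes after $n$ periods iff $n\psi\in\pi\Z$. In particular, the order is $n$ whenever
$f(c)=\cos\frac\pi n$, and it is two at each positive zero of $f$.

\section{The Transport Equation for Complex $c$}

\begin{lemma}\label{lem:basic}
The transport is entire in $c$, with $\|g_c(t,s)\|\leq\e^{|\im c|(t-s)/2}$ for $t\geq s$. The
function $f$ is real on $\R$, and
\[
f(c)=1-\tfrac18|v|^2c^2+O(c^3).
\]
For a plane path we have $g_{-c}(t,s)=\sigma_3g_c(t,s)\sigma_3$, so that $f$ is even.
\end{lemma}

\begin{proof}
The Picard series of \eqref{eq:transport} converges for all $c$. Its linear term is traceless, and
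half the trace of its quadratic term is
$-\frac{c^2}{4}\iint_{0<s<t<L}u(t)\cdot u(s)=-\frac{c^2}{8}|v|^2$. A vector solution $\psi$
satisfies $\partial_t|\psi|^2=\im c\,\langle\psi,\sigma(u)\psi\rangle$, which gives the bound.
Traces in $SU(2)$ are real. Finally, $\sigma_3$ anticommutes with $\sigma(u)$ if $u\perp e_3$.
\end{proof}

If $G$ and $G'$ solve $\dot G=-\frac\I2\sigma(b)G$ for real fields $b$ and $b'$ and start at $1$,
then Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|G-G'\|\leq\tfrac12\int|b-b'|\dd t .
\end{equation}

Now let $c=\I y$ with $y>0$. For a non-zero vector solution $\psi$ define the unit vector
$x\in\R^3$ by $x_j|\psi|^2=\langle\psi,\sigma_j\psi\rangle$. From $\dot\psi=\frac y2\sigma(u)\psi$
we get $\partial_t(|\psi|^2x)=y|\psi|^2u$ and
\begin{equation}\label{eq:bicycle}
\partial_t\log|\psi|^2=y\,u\cdot x,\qquad \dot x=y\bigl(u-(u\cdot x)x\bigr).
\end{equation}
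The second equation is that of a bicycle with front track $\gamma$ \cite{FLT}. It also describes
the development of $y\gamma$ into hyperbolic space, which Hambly and Lyons \cite{HL} studied for
large $y$. We shall need an estimate in which the loss of growth is $o(1)$ in the exponent.

\section{An Adiabatic Amplitude}

In this section we consider a single arc $\gamma|_{[a,b]}$ of length $\ell=b-a$, with $u$
continuous on $[a,b]$. We extend $u$ by $u(t)=u(a)$ for $t<a$ and put
\[
m_\infty(h)=\max_{a\leq t\leq b}|u(t)-u(t-h)|,\qquad m_2(h)=\int_a^b|u(t)-u(t-h)|^2\dd t .
\]

\begin{definition}
The arc is \emph{tame} if $m_2(h)=o(h)$ as $h\to0$.
\end{definition}

Arcs of class $C^{1,\alpha}$ with $\alpha>\frac12$ are tame. So are $C^1$ arcs of finite total
curvature, because $m_2(h)\leq h\,m_\infty(h)\operatorname{Var}u$.

Choose unit eigenvectors $\xi_a$ of $\sigma(u(a))$ and $\xi_b$ of $\sigma(u(b))$ for the eigenvalue
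$1$. The \emph{amplitude} of the arc is
\[
E(c)=\e^{\I c\ell/2}\,\langle\xi_b,g_c(b,a)\xi_a\rangle .
\]
It is entire, and $|E|\leq1$ on the closed upper half plane by Lemma \ref{lem:basic}. For smooth
arcs the adiabatic theorem \cite{Kato} says that $|E(c)|\to1$ for real $c\to\inf ty$. For analytic
arcs, an asymptotic conservation law of this kind was combined with almost periodicity in
\cite{BF}. Since our $u$ need not be differentiable, we work on the imaginary axis instead.

\begin{lemma}\label{lem:imag}
For $y>0$ let
\[
\eps_y=\int_0^\infty y\e^{-yh}m_\infty(h)\dd h,\qquad
\delta_y=y\int_0^\infty y\e^{-yh}m_2(h)\dd h .
\]
If $\eps_y\leq\frac14$, then $|E(\I y)|^2\geq1-2\delta_y-\eps_y^2$. In particular,
$|E(\I y)|\to1$ as $y\to\infty$ for a tame arc.
\end{lemma}

\begin{proof}
If $\eps_y=0$, then $u$ is constant and $|E|=1$. So assume $\eps_y>0$. Let
$\psi(t)=g_{\I y}(t,a)\xi_a$, let $x$ be as in \eqref{eq:bicycle}, and put $d=|u-x|$. Then
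$d(a)=0$ and $1-u\cdot x=\frac12d^2$. The projection onto $\xi_b$ is $\frac12(1+\sigma(u(b)))$,
whence
\begin{equation}\label{eq:Emod}
|E(\I y)|^2=\exp\Bigl(-\frac y2\int_a^bd^2\dd t\Bigr)\Bigl(1-\frac{d(b)^2}{4}\Bigr).
\end{equation}
We compare $x$ with the average $w(t)=\int_0^\infty y\e^{-yh}u(t-h)\dd h$. It satisfies
$\dot w=y(u-w)$ and $w(a)=u(a)$. Moreover $|u-w|\leq\eps_y$, and Jensen's inequality gives
$\|u-w\|_2^2\leq\delta_y/y$, where the norm is that of $L^2[a,b]$. By \eqref{eq:bicycle},
\[
\partial_t(x-w)=-y(x-w)+\tfrac y2d^2x .
\]
Therefore
\begin{equation}\label{eq:volterra}
d(t)\leq|u(t)-w(t)|+\frac12\int_a^ty\e^{-y(t-s)}d(s)^2\dd s .
\end{equation}
At a first time with $d=2\eps_y$, the right-hand side would be at most
$\eps_y+2\eps_y^2<2\eps_y$. Hence $d<2\eps_y$ everywhere. Young's inequality now turns
\eqref{eq:volterra} into $\|d\|_2\leq\|u-w\|_2+\eps_y\|d\|_2$. Thus $\|d\|_2^2\leq4\delta_y/y$, and
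\eqref{eq:Emod} yields the estimate.

Uniform continuity of $u$ gives $\eps_y\to0$. For a tame arc, $m_2(h)/h$ is bounded and tends to
zero at $0$. Substituting $h=s/y$, we get $\delta_y\to0$ by dominated convergence.
\end{proof}

To return to real $c$ we use the Poisson means
\[
\langle\phi\rangle_y=\frac1\pi\int_\R\frac{y\,\phi(c)}{c^2+y^2}\dd c .
\]

\begin{corollary}\label{cor:real}
Write $E(\I y)=\zeta_y|E(\I y)|$ with $|\zeta_y|=1$. Let $W_y\in SU(2)$ be determined by
$W_y\xi_a=\zeta_y\xi_b$, and put
\[
G_y(c)=W_y\exp\bigl(-\tfrac{\I c\ell}{2}\sigma(u(a))\bigr).
\]
Then $\bigl\langle\|g_c(b,a)-G_y(c)\|^2\bigr\rangle_y=2-2|E(\I y)|$.
\end{corollary}

\begin{proof}
The difference of two elements of $SU(2)$ is a real multiple of an element of $SU(2)$. So, for real
$c$,
\[
\|g_c(b,a)-G_y(c)\|^2=|g_c(b,a)\xi_a-\e^{-\I c\ell/2}\zeta_y\xi_b|^2
=2-2\re\bigl(\bar\zeta_yE(c)\bigr).
\]
Since $E$ is bounded on the closed upper half plane, $\langle E\rangle_y=E(\I y)$.
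\end{proof}

\section{Closing after Two Periods}

A periodic path is \emph{piecewise tame} if some period consists of $N\geq1$ tame arcs. Let
$\ell_1,\dots,\ell_N$ be their lengths. Let $\vartheta_j\in[0,\pi]$ be the angle between the final
velocity of the $j$-th arc and the initial velocity of the next one, taken cyclically. We speak of
a \emph{corner} if $\vartheta_j>0$ and of a \emph{cusp} if $\vartheta_j=\pi$. Put
\[
\tau=\prod_{j=1}^N\cos\frac{\vartheta_j}{2}.
\]
Thus $\tau=1$ iff there are no corners, and $\tau>0$ iff there are no cusps. The lengths are
\emph{balanced} if $\pm\ell_1\pm\dots\pm\ell_N=0$ for some choice of signs.

\begin{lemma}\label{lem:F}
For a piecewise tame path there are a sequence $y_k\to\infty$ and a real trigonometric polynomial
$F$ such that $|F|\leq1$ and $\langle|f-F|^2\rangle_{y_k}\to0$. The frequencies of $F$ are among
the numbers $\frac12(\pm\ell_1\pm\dots\pm\ell_N)$, and the coefficients of $\e^{\pm\I cL/2}$ have
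modulus $\tau/2$.
\end{lemma}

\begin{proof}
Apply Corollary \ref{cor:real} to each arc. Denote the two eigenvectors of the $j$-th arc by
$\xi_j$ and $\xi_j'$. Choose $y_k\to\infty$ such that for each $j$ the matrices $W_{y_k}$ of that
arc converge to some $W_j$. Then $W_j\xi_j$ is a unimodular multiple of $\xi'_j$. With the
orthogonal projection $\Pi_j$ onto $\xi_j$, define
\[
G_j(c)=W_j\bigl(\e^{-\I c\ell_j/2}\Pi_j+\e^{\I c\ell_j/2}(1-\Pi_j)\bigr),\qquad
F=\tfrac12\tr(G_N\cdots G_1).
\]
For real $c$ all factors lie in $SU(2)$. So $F$ is real, $|F|\leq1$, and $|f-F|$ is at most the sum
of the distances between $G_j$ and the transport along the $j$-th arc. The convergence follows from
Lemma \ref{lem:imag} and Corollary \ref{cor:real}.

Multiplying out, we find the stated frequencies. The coefficient of $\e^{-\I cL/2}$ is
$\frac12\tr(W_N\Pi_N\cdots W_1\Pi_1)$. With $\xi_{N+1}=\xi_1$, its modulus is
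$\frac12\prod_j|\langle\xi_{j+1},\xi_j'\rangle|$, and
$|\langle\xi_{j+1},\xi'_j\rangle|^2=\frac12(1+\cos\vartheta_j)$. The coefficient of $\e^{\I cL/2}$
is the complex conjugate.
\end{proof}

\begin{lemma}\label{lem:values}
Every number $\kappa$ with $\inf F<\kappa<\sup F$ is a value of $f$ at arbitrarily large $c>0$.
\end{lemma}

\begin{proof}
Otherwise $f-\kappa$ has a fixed sign on some half line $[c_0,\infty)$. Suppose it is positive; the
other case is symmetric. The function $\phi=\max(\kappa-F,0)^2$ is almost periodic, non-negative
and not identically zero. On that half line, $\phi\leq|f-F|^2$. By Lemma \ref{lem:mean},
$\langle|f-F|^2\rangle_y$ stays away from zero as $y\to\infty$. This contradicts
Lemma \ref{lem:F}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\gamma$ be a piecewise tame periodic path, and let $n\geq2$.
\begin{enumerate}
\item If $\gamma$ has no corners, then it has order $n$ at arbitrarily large $c$.
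\item If $\gamma$ has no cusps and its lengths are not balanced, then it has order two at
arbitrarily large $c$. The same holds for any lengths if $\tau>\frac12$.
\item If $\tau>\sin^2\frac{\pi}{2n}$, then $\gamma$ has order $n$ at some $c>0$.
\end{enumerate}
In the first two cases, $f$ takes negative values on $(0,\infty)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:top}, the interval $J=(\inf F,\sup F)\subseteq(-1,1)$ has length at least
$2\tau$. By Lemma \ref{lem:values}, $f$ takes each value in $J$ at arbitrarily large $c$.

If $\tau=1$, then $J=(-1,1)$. If $\tau>\frac12$, then $0\in J$. If $\tau>0$ and the lengths are not
balanced, then $F$ is not identically zero and has mean value zero. By Lemma \ref{lem:mean} it takes
both signs, so again $0\in J$.

In the third case, $\inf F\leq1-2\tau<\cos\frac\pi n$. Hence $f(c)<\cos\frac\pi n$ for some $c>0$.
As $f(0)=1$, the value $\cos\frac\pi n$ is attained in between.
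\end{proof}

A single length is never balanced. So the periodic repetition of any tame arc closes after two
periods, unless its two end velocities are opposite.

To state that the exceptions are rare, we parametrize a period over $[0,1]$ with arbitrary speed.
This does not affect $g_c$. A path is then given by its velocity $u:[0,1]\to\R^d$, where $d=2$ for
plane paths and $d=3$ in general.

\begin{corollary}
In each of the following spaces, the paths having order two at some $c>0$ contain an open and dense
subset:
\begin{enumerate}
\item all integrable $u$, with the $L^1$ norm;
\item all continuous, periodic and nowhere vanishing $u$, with the supremum norm;
\item all $u$ that extend continuously and without zeros to each closed interval of a fixed finite
partition, with the supremum norm.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:duhamel}, the condition that $f(c)<0$ for some $c>0$ is open. It implies that $f$ has
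a positive zero. In the second space the smooth periodic $u$ are dense. In the other two, every $u$
can be approximated by one that is smooth and non-zero on each of finitely many closed intervals.
Rotating and rescaling these pieces slightly, we remove all cusps and make the lengths unbalanced.
Theorem \ref{thm:main} applies to all these approximations.
\end{proof}

The proof also shows how small the ball may have to be.

\begin{corollary}
Let $u$ be absolutely continuous on $\R$ with $K=\int_0^L|\dot u|^2\dd t<\infty$. Then $\gamma$ has
order two at some $c\leq80\pi K+4\pi/L$.
\end{corollary}

\begin{proof}
Let $y$ be the least multiple of $4\pi/L$ that exceeds $80\pi K$. Regard $[0,L]$ as one arc, with
$\xi_b=\xi_a$. We have $m_\infty(h)\leq\sqrt{Kh}$ and $m_2(h)\leq Kh^2$, hence $\eps_y^2\leq K/y$
and $\delta_y\leq2K/y$. Lemma \ref{lem:imag} and Corollary \ref{cor:real} give
\[
\langle|f-F_y|^2\rangle_y\leq\frac{10K}{y}<\frac{1}{8\pi},\qquad
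F_y(c)=\re\bigl(\zeta_y\e^{-\I cL/2}\bigr).
\]
If $f$ were positive on $[0,y]$, the left-hand side would be at least
$\frac1{2\pi y}\int_0^y\min(F_y,0)^2\dd c=\frac1{8\pi}$.
\end{proof}

\section{Special Cases: Polygons}

For a polygon, $g_c$ is a product of rotations with fixed axes $u_j$ and angles $c\ell_j$. These
are the walks of \cite{PRL}. Here cusps do no harm.

\begin{proposition}
If the lengths of a periodic polygon are not balanced, then it has order two at arbitrarily large
$c$. Hence, for any given axes, the exceptional $(\ell_1,\dots,\ell_N)$ lie in a finite union of
hyperplanes.
\end{proposition}

\begin{proof}
Now $f$ itself is a trigonometric polynomial with frequencies $\frac12(\pm\ell_1\pm\dots\pm\ell_N)$.
Its mean value is zero, and $f(0)=1$. By Lemma \ref{lem:mean} it takes both signs. Being almost
periodic, it does so on every half line.
\end{proof}

Balanced polygons can be exceptional. We use the wedge construction of \cite{Nature,Notices}, in
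which an arc is followed by a rotated copy of itself traversed backwards.

\begin{proposition}\label{prop:wedge}
Let $n\geq2$. There are periodic plane polygons that do not close after $n$ or fewer periods at any
$c>0$, and for which both $\tau$ and $|v|^2/L^2$ are arbitrarily close to $\sin^2\frac{\pi}{2n}$.
\end{proposition}

\begin{proof}
Let $u_1,u_2\perp e_3$ be unit vectors enclosing an angle $\eta\in(0,\pi)$. Put
$\RR_\phi=\exp(-\frac{\I\phi}{2}\sigma_3)$, the rotation about $e_3$ by $\phi$, and take
$0<\phi<\pi/n$. One period shall consist of four segments with
\[
\text{directions }\ u_1,\ u_2,\ -\RR_\phi u_2,\ -\RR_\phi u_1
\qquad\text{and lengths }\ 1,\ \sqrt2,\ \sqrt2,\ 1 .
\]
If $H=H_2H_1$ is the transport along the first two, then $g_c=\RR_\phi H^{-1}\RR_\phi^{-1}H$.
Therefore
\[
f(c)=\cos^2\tfrac\phi2+\sin^2\tfrac\phi2\;(e_3\cdot H^{-1}e_3)\ \geq\ \cos\phi\ >\ \cos\tfrac\pi n .
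\]
Suppose $f(c)=1$. Then $H_1e_3=H_2^{-1}e_3$. The left side is orthogonal to $u_1$ and the right
side to $u_2$, so both equal $\pm e_3$. This requires $c$ and $\sqrt2c$ to lie in $\pi\Z$, whence
$c=0$. For $c>0$ we thus have $f(c)=\cos\psi$ with $0<\psi<\pi/n$, and the path does not close
after $n$ or fewer periods. Finally,
\[
\tau=\sin^2\tfrac\phi2\,\cos^2\tfrac\eta2,\qquad
\frac{|v|}{L}=\sin\tfrac\phi2\;\frac{|u_1+\sqrt2u_2|}{1+\sqrt2}.
\]
Let $\eta\to0$ and $\phi\to\pi/n$.
\end{proof}

In particular, the bounds on $\tau$ in Theorem \ref{thm:main} cannot be lowered.

\section{Relating the Number of Periods to the Displacement}

We now drop all regularity assumptions beyond rectifiability.

\begin{theorem}\label{thm:displacement}
Let $n\geq2$. Every periodic plane path with
\[
|v|\geq L\sin\frac{\pi}{2n}
\]
has order $n$ at some $c>0$. This becomes false if $\sin\frac{\pi}{2n}$ is replaced by a smaller
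number.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:sampling} to $f$ with $\lambda=L/2$. Writing $f_j=f(2\pi j/L)$ and using
Lemma \ref{lem:basic}, we obtain
\[
\frac{|v|^2}{L^2}=\frac13+\frac4{\pi^2}\sum_{j\geq1}\frac{(-1)^jf_j}{j^2}.
\]
Since $f_j\leq1$, the even $j$ contribute at most $\frac16$. Consequently,
\[
\frac{8}{\pi^2}\sum_{j\geq1\text{ odd}}\frac{f_j}{j^2}\ \leq\ 1-\frac{2|v|^2}{L^2}
\ \leq\ \cos\frac\pi n .
\]
The weights on the left are positive and add up to $1$. So $f_j\leq\cos\frac\pi n$ for some $j$.
As $f(0)=1$, the value $\cos\frac\pi n$ is attained at some $c>0$. The last assertion is
Proposition \ref{prop:wedge}.
\end{proof}

For instance, two periods suffice whenever the length is at most $\sqrt2$ times the displacement.

\section{Rough Case}

We finally show that the exponent $\frac12$ is critical. The sharp corners of the wedge will be
replaced by $C^{1,\alpha}$ arcs whose amplitude is small for \emph{all} real $c$.

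Let $u=(\cos\theta,\sin\theta,0)$ with continuous $\theta$. Fix $C\in SU(2)$ with $Ce_1=e_3$ and
$Ce_3=-e_1$. We pass to the moving frame by
\[
h_c(t,s)=C\,\RR_{\theta(t)}^{-1}\,g_c(t,s)\,\RR_{\theta(s)}\,C^{-1}.
\]
This matrix is continuous in $t$, multiplicative under concatenation, and unchanged if a constant
is added to $\theta$. Where $\theta$ is $C^1$, it satisfies
\begin{equation}\label{eq:frame}
\partial_th_c=-\tfrac\I2(c\sigma_3+\dot\theta\sigma_1)h_c .
\end{equation}
For a given arc, we write the first column of $h_c$ as $(A(c),-\I B(c))$. Both functions are
entire. From now on $c$ is real. Lemma \ref{lem:basic} gives $h_{-c}=\sigma_1h_c\sigma_1$, that is,
\[
A(-c)=\overline{A(c)},\qquad B(-c)=\overline{B(c)} .
\]

Suppose that $\theta$ is replaced by $\theta+\varphi$ with $\varphi\in C^1$, and let $g'_c$ be the
new transport. Then $G=\RR_{\varphi(t)}^{-1}g'_c(t,s)\RR_{\varphi(s)}$ solves
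\begin{equation}\label{eq:perturb}
\dot G=-\tfrac\I2\sigma(cu-\dot\varphi e_3)G .
\end{equation}
By \eqref{eq:duhamel}, $h_c$ changes by at most $\frac12\int|\dot\varphi|\dd t$, uniformly in $c$.

We first treat large $c$. The arc below is a frequency sweep, as in adiabatic rapid passage; see
\cite{RABS} for a rigorous treatment with a real control and bounded frequencies. Our sweep reaches
infinite frequency in finite time.

\begin{lemma}\label{lem:chirp}
Let $0<\alpha<\frac12$ and $\eps>0$. There are a plane arc and a number $c_0$ such that $\theta$ is
$\alpha$-H\"older, but not $C^1$, and $|A(c)|\leq\eps$ for $|c|\geq c_0$.
\end{lemma}

\begin{proof}
Increasing $\alpha$, we may assume that it is rational. By symmetry it suffices to consider
$c\geq0$.

\smallskip\noindent\emph{The arc.}
Let $\Lambda\geq1$, and let $\omega_0$ satisfy $\omega_0^\alpha\geq2\Lambda$. Define
\[
\dot\omega=\omega^{2-2\alpha},\quad\omega(0)=\omega_0,\qquad
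\dot\Phi=\omega,\quad\Phi(0)=0,\qquad
\Omega=\Lambda\omega^{1-\alpha},\qquad
\theta=\frac{2\Omega}{\omega}\sin\Phi .
\]
Both $\omega$ and $\Phi$ tend to infinity at a finite time $t_*$, and we put $\theta(t_*)=0$. Note
that
\begin{equation}\label{eq:sizes}
\dot\omega=\frac{\Omega^2}{\Lambda^2},\qquad\Omega\leq\omega,\qquad
0\leq\dot\Omega\leq\frac{\Omega\dot\omega}{\omega},\qquad
\int_0^{t_*}\frac{\Omega^3}{\omega^2}\dd t=\frac{\Lambda^3}{\alpha\,\omega_0^{\alpha}} .
\end{equation}
We have $|\theta|\leq2\Lambda\omega^{-\alpha}$ and $|\dot\theta|\leq4\Lambda\omega^{1-\alpha}$. Let
$s<t$. If $t-s\geq1/\omega(s)$, the first bound gives
$|\theta(t)-\theta(s)|\leq4\Lambda(t-s)^\alpha$. Otherwise $\omega(t)\leq2\omega(s)$, because
$|\partial_t(1/\omega)|\leq\frac12$, and the second bound gives
$|\theta(t)-\theta(s)|\leq8\Lambda(t-s)^\alpha$. So $\theta$ is $\alpha$-H\"older. It is not $C^1$,
since $|\dot\theta|=2\Omega$ at the zeros of $\sin\Phi$.

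\smallskip\noindent\emph{Removing the oscillation.}
The unit vector $x(t)=h_c(t,0)e_3\in\R^3$ solves $\dot x=b\times x$ with $b=(\dot\theta,0,c)$, and
$|A|^2=\frac12(1+x_3(t_*))$. We have to show that $x(t_*)$ is close to $-e_3$.

Let $\Rot(e,\varphi)$ be the rotation about $e$ by $\varphi$. The substitution
$x=\Rot(e,\varphi(t))x'$ replaces $b$ by $\Rot(e,-\varphi)b-\dot\varphi e$. We make five such
substitutions in a row. The sign $\simeq$ means equality up to a field bounded by
$C_0\Omega^3/\omega^2$, with an absolute constant $C_0$. By \eqref{eq:sizes},
$b\simeq(2\Omega\cos\Phi,0,c)$.

First take the axis $e_3$ and $\varphi_1=-\Phi$. This gives
\[
b\simeq(\Omega,0,c+\omega)+\Omega(\cos2\Phi,\sin2\Phi,0).
\]
Next take the axis $e_2$ and $\varphi_2=\arctan\frac{\Omega}{c+\omega}$. We have
$0\leq\varphi_2\leq\Omega/\omega$ and $|\dot\varphi_2|\leq2\Omega\dot\omega/\omega^2$. With
$\varrho=\sqrt{(c+\omega)^2+\Omega^2}$ we get
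\[
b\simeq(\Omega\cos2\Phi,\ \Omega\sin2\Phi,\ \varrho+\Omega\sin\varphi_2\cos2\Phi).
\]
Then take the axis $e_3$ and $\varphi_3=2\Phi+\nu$, where
$\nu=\frac{\Omega\sin\varphi_2}{2\omega}\sin2\Phi$. Here $|\nu|\leq\Omega^2/\omega^2$ and
$\dot\nu\simeq\Omega\sin\varphi_2\cos2\Phi$. Hence
\[
b\simeq(\Omega,0,D),\qquad D=\varrho-2\omega .
\]

\smallskip\noindent\emph{The passage.}
Write $(\Omega,D)=S(\sin\varphi_4,\cos\varphi_4)$ with $S>0$ and $0<\varphi_4<\pi$. The
substitution with axis $e_2$ and angle $\varphi_4$ gives $b\simeq(0,-\dot\varphi_4,S)$. Last, the
axis $e_1$ and $\varphi_5=\arctan(\dot\varphi_4/S)$ give
\[
b\simeq\bigl(-\dot\varphi_5,\ 0,\ (S^2+\dot\varphi_4^2)^{1/2}\bigr).
\]
From $|\dot D|\leq4\dot\omega$ and $\dot\Omega\leq\dot\omega$ we obtain
\[
|\varphi_5|\leq\frac{|\dot\varphi_4|}{S}\leq\frac{\dot\Omega+|\dot D|}{S^2}\leq\frac{5}{\Lambda^2}.
\]
Since $\alpha$ is rational, $\dot\varphi_4/S$ is a semialgebraic function of $(\omega,c,\Lambda)$.
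In a semialgebraic family of functions of one variable, the number of intervals of monotonicity is
uniformly bounded \cite{vdD}. Thus $\int_0^{t_*}|\dot\varphi_5|\dd t\leq C_\alpha\Lambda^{-2}$,
where $C_\alpha$ depends on $\alpha$ only.

In the last frame, the angle between the solution and $e_3$ starts with a value of at most
$\varphi_2(0)+\varphi_4(0)+5\Lambda^{-2}$. Its rate of change is bounded by the length of the
component of $b$ orthogonal to $e_3$. For fixed $c$ and $t\to t_*$ we have $\varphi_2\to0$. We also
have $\varphi_4\to\pi$, because $D\leq c+\Omega-\omega$. Rotations about $e_3$ do not change angles
with $\pm e_3$. Going back to the original frame, we conclude that
\[
\angle\bigl(x(t_*),-e_3\bigr)\ \leq\ \varphi_2(0)+\varphi_4(0)+\frac{10+C_\alpha}{\Lambda^2}
+\frac{C_0\Lambda^3}{\alpha\,\omega_0^\alpha}.
\]
Choose first $\Lambda$ and then $\omega_0$ so large that the last two terms add up to less than
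$\eps$. The first two terms tend to zero as $c\to\infty$. Since $|A|$ is the sine of half this
angle, the lemma follows.
\end{proof}

The remaining bounded range of $c$ is handled by a smooth arc. The argument is a continuous
analogue of the Shinnar--Le Roux recursion for pulse design \cite{SLR}.

\begin{lemma}\label{lem:corrector}
Suppose that a plane $C^1$ arc satisfies $|A(c)|\leq\eps$ for $|c|\geq c_0$. Then one can append a
smooth plane arc, keeping $\theta$ continuous, such that $|A(c)|\leq5\eps$ for all real $c$.
\end{lemma}

\begin{proof}
We measure the distance of two complex lines in $\C^2$ by the sine of their angle. This metric is
unitarily invariant, and $|A|$ is the distance from $[A:B]$ to $[0:1]$.

The function $\tilde B(c)=B(c)+s_1+\I s_2c$ has no real zero for almost all $(s_1,s_2)\in\R^2$.
Indeed, the excluded parameters lie on the line $s_1=-B(0)$ or on the smooth curve
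$c\mapsto-(\re B(c),\im B(c)/c)$, $c\neq0$. Take them so small that $[A:\tilde B]$ is within $\eps$
of $[A:B]$ for $|c|\leq c_0+1$. Let $\chi:\R\to[0,1]$ be even and continuous, equal to $1$ for
$|c|\leq c_0$ and to $0$ for $|c|\geq c_0+1$. For $r=\chi A/\tilde B$, the line $[r:1]$ is within
$3\eps$ of $[A:B]$ on all of $\R$.

By the Stone--Weierstrass theorem, $r$ is uniformly within $\eps$ of a function
$P_0(\I c)/Q_0(\I c)$, where $Q_0(z)=(z^2-1)^k$ and $\deg P_0<2k$. As $r(-c)=\overline{r(c)}$, we
may take $P_0$ with real coefficients. So $[P_0(\I c):Q_0(\I c)]$ is within $4\eps$ of $[A:B]$.

Now consider pairs of real polynomials $P,Q$, with $Q$ monic of degree $2k$ and $\deg P<2k$. Let
$p$ and $q$ be their coefficients of $z^{2k-1}$. The equations
\begin{equation}\label{eq:flow}
\dot P=-zP+pQ,\qquad\dot Q=-pP
\end{equation}
define a vector field on this affine space, since the terms of degree $2k$ in $\dot P$ cancel. We
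start at $(P_0,Q_0)$. For each real $c$, the quantity $|P(\I c)|^2+|Q(\I c)|^2$ is conserved. So
the solution is bounded and exists for all times.

Because $\dot q=-p^2$, the function $q$ is constant on the set of limit points for $t\to\infty$.
This set is invariant, so $p$ vanishes on it. There $\dot P=-zP$, which for polynomials of bounded
degree forces $P=0$. Hence $P\to0$ coefficientwise. Since
$|P(\I c)|^2+|Q(\I c)|^2\geq(1+c^2)^{2k}$, there is a time $T$ at which $[P(\I c):Q(\I c)]$ is
within $\eps$ of $[0:1]$ for all real $c$.

Finally, \eqref{eq:flow} says that $\e^{\I ct/2}(P(\I c),-\I Q(\I c))$ solves \eqref{eq:frame} with
$\dot\theta=-2p$. We append the arc of length $T$ with this curvature. Its transport is unitary, so
it takes $[A:B]$ to within $5\eps$ of $[0:1]$.
\end{proof}

\begin{theorem}\label{thm:rough}
Let $0<\alpha<\frac12$ and $n\geq2$. There is a periodic plane path of class $C^{1,\alpha}$, with
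$v\neq0$, that does not close after $n$ or fewer periods at any $c>0$.
\end{theorem}

\begin{proof}
Choose $\eps>0$ with $27\eps<1-\cos\frac\pi n$. The two lemmas provide a $C^{1,\alpha}$ arc with
$|A|\leq5\eps$ on $\R$ and $\theta\notin C^1$. Let $\Theta$ be the total increment of $\theta$.
Since $A(0)=\cos\frac\Theta2$, it lies within $5\pi\eps$ of an odd multiple of $\pi$. We add a
linear function to $\theta$ to make it equal to that multiple. By \eqref{eq:perturb}, we still have
$|A|\leq13\eps$.

Traverse this arc twice, continuing $\theta$ continuously, and take the result as one period. As
$2\Theta\in2\pi+4\pi\Z$, we get a periodic $C^{1,\alpha}$ path, and $\RR_{2\Theta}=-1$. So $g_c$ is
conjugate in $SU(2)$ to $-h_c^2=1-(\tr h_c)h_c$. This shows
\[
\|g_c-1\|\leq26\eps\qquad\text{for all real }c.
\]

It remains to avoid $g_c=1$ and $v=0$. Let $X$ be the Banach space of all $\varphi\in C^1[0,L]$
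vanishing at both ends. Replacing $\theta$ by $\theta+\varphi$, we obtain again a periodic
$C^{1,\alpha}$ path. If $\int|\dot\varphi|\dd t<2\eps$, then $f\geq1-27\eps>\cos\frac\pi n$ on
$\R$.

We claim that for $c>0$ the smooth map $X\to SU(2)$, $\varphi\mapsto g_c$, is a submersion. By
\eqref{eq:perturb}, its derivative at any point, in the direction $\varphi$, is
\[
\tfrac\I2\,g_c\int_0^L\dot\varphi(t)\,g_c(t,0)^{-1}\sigma_3\,g_c(t,0)\dd t .
\]
If it is not onto, then there is a vector $a\neq0$ for which $w(t)=g_c(t,0)a$ has constant third
component. The horizontal part $w'$ of $w$ then has constant length. From $\dot w=c\,u\times w$ we
see that $w'$ is parallel to $u$. It cannot vanish, since $u\times e_3\neq0$. Hence $u=\pm w'/|w'|$
is $C^1$. But the direction angle is not $C^1$ for any of our paths. This proves the claim.

For a compact interval $I\subset(0,\infty)$, let $X_I$ be the closed set of all $\varphi$ with
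$g_c=1$ for some $c\in I$. Given $\varphi_0$, compactness yields a finite-dimensional affine
subspace $Y\ni\varphi_0$ along which the derivative is onto for all $(\varphi,c)$ in a
neighbourhood of $\{\varphi_0\}\times I$ in $Y\times\R$. In this neighbourhood, $g_c=1$ defines a
submanifold of dimension $\dim Y-2$. Its projection to $Y$ has measure zero. So $X_I$ is nowhere
dense. The closed set where $v=0$ is nowhere dense as well, because the derivative
$\int_0^L\varphi\,e_3\times u\dd t$ of $v$ is never the zero map.

By Baire's theorem, there is an arbitrarily small $\varphi$ with $v\neq0$ and $g_c\neq1$ for all
$c>0$. For this path, $\cos\frac\pi n<f(c)<1$ for all $c>0$.
\end{proof}

\begin{remark}
On the scale of $m_2$ the threshold is exact. A periodic $C^1$ path with $m_2(h)=o(h)$ always
closes after two periods, while the polygons of Proposition \ref{prop:wedge} have $m_2(h)=O(h)$. On
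the H\"older scale, our results do not decide the exponent $\alpha=\frac12$ itself.
\end{remark}

\appendix
\section{Basics on Almost Periodic and Entire Functions}

A trigonometric polynomial is a finite linear combination of functions $\e^{\I\mu c}$ with real
frequencies $\mu$. The almost periodic functions are their uniform limits. A continuous function of
an almost periodic function is again almost periodic. Every almost periodic $\phi$ is uniformly
continuous, has relatively dense $\eps$-periods for each $\eps>0$, and has a mean value
$M(\phi)=\lim_{T\to\infty}\frac1T\int_0^T\phi\dd c$; see \cite{Bohr}.

\begin{lemma}\label{lem:mean}
Let $\phi\geq0$ be almost periodic and not identically zero. Then $M(\phi)>0$, and for every $c_0$
\[
\lim_{y\to\infty}\frac1\pi\int_{c_0}^\infty\frac{y\,\phi(c)}{c^2+y^2}\dd c=\frac12M(\phi).
\]
\end{lemma}

\begin{proof}
On some interval we have $\phi\geq2\eps>0$. Then $\phi\geq\eps$ on a relatively dense set of
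translates of this interval, so $M(\phi)>0$. The limit does not depend on $c_0$, and we take
$c_0=0$. With $M_T=\frac1T\int_0^T\phi\dd c$, integration by parts turns the expression into
$\frac1\pi\int_0^\infty2s^2(1+s^2)^{-2}M_{sy}\dd s$. Now use dominated convergence.
\end{proof}

\begin{lemma}\label{lem:top}
Let $F$ be a real trigonometric polynomial with frequencies in $[-\lambda,\lambda]$, where
$\lambda>0$. If the coefficient of $\e^{\I\lambda c}$ has modulus $\tau/2$, then
$\sup F-\inf F\geq2\tau$.
\end{lemma}

\begin{proof}
The frequencies $\pm\lambda$ contribute $\tau\cos\lambda(c-c_1)$ for some $c_1$. For
$|\mu|<\lambda$ we have $-\e^{\I\pi\mu/\lambda}\neq1$. Hence
\[
\tau=\lim_{k\to\infty}\frac1{2k}\sum_{j=0}^{2k-1}(-1)^jF\Bigl(c_1+\frac{\pi j}{\lambda}\Bigr)
\leq\frac{\sup F-\inf F}{2}.\qedhere
\]
\end{proof}

The last lemma is a classical interpolation formula, of the kind used to prove Bernstein's
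inequality \cite{Boas}.

\begin{lemma}\label{lem:sampling}
Let $\lambda>0$, and let $F$ be entire with $|F(c)|\leq\e^{\lambda|\im c|}$. Then
\[
-\frac{F''(0)}{\lambda^2}=\frac{F(0)}{3}+\frac{2}{\pi^2}\sum_{j\neq0}\frac{(-1)^j}{j^2}
F\Bigl(\frac{\pi j}{\lambda}\Bigr).
\]
\end{lemma}

\begin{proof}
On the boundaries of the squares with vertices $(k+\frac12)\frac\pi\lambda(\pm1\pm\I)$, the
function $F(c)/\sin\lambda c$ is uniformly bounded. So the residues of $F(c)/(c^2\sin\lambda c)$
add up to zero. The residue at $0$ is $\frac{F''(0)}{2\lambda}+\frac{\lambda F(0)}{6}$, and that at
$\pi j/\lambda$ is $\frac{(-1)^j\lambda}{\pi^2j^2}F(\pi j/\lambda)$.
\end{proof}

\end{document}
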